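# Partial fractions and flat epimorphisms of projective dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R\to U$ be a flat epimorphism of commutative rings such that $R/I$ is semilocal of Krull dimension zero whenever $IU=U$. Positselski proved, using contramodules and derived categories, that $\operatorname{pd}_R U\le 1$. We give a short elementary proof, under a weaker hypothesis, modelled on the partial fraction decomposition $\mathbb Q=\sum_p\mathbb Z[1/p]$.

## 1. Introduction

All rings are commutative. A ring homomorphism $R\to U$ is a *flat epimorphism* if $U$ is a flat $R$-module and the natural map $U\to U\otimes_RU$ is bijective. The map $R\to U$ need not be injective. We reprove the main theorem of [P].

**Theorem 1** (Positselski [P, Theorem 14]). *Let $R\to U$ be a flat epimorphism. Suppose that $R/I$ is semilocal of Krull dimension zero for every ideal $I$ with $IU=U$. Then $\operatorname{pd}_RU\le1$.*

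**Previous results.** For Noetherian $R$ of dimension at most one, the bound is due to Raynaud and Gruson [RG, Corollaire II.3.2.7]. Bazzoni and Positselski proved Theorem 1 for localizations $U=S^{-1}R$ [BP, Theorem 6.13].

The only proof of the general case that I know is the one in [P]. It starts from a decomposition theorem for torsion modules [BL, Proposition 7.4] and the theory of contramodules. It computes Ext between infinite products of contramodules and deduces that such products are closed under kernels, cokernels and extensions. It then shows that the derived-category Ext modules of the complex $R\to U$ are such products, and finishes with a Nakayama lemma for contramodules.

**What is new.** The proof below uses none of these tools. It exhibits one short exact sequence and one retraction, and checks both by localizing at primes. It also gives a more general and more explicit statement. Write $V(I)$ for the set of primes containing $I$, and put
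$$Z=\{\mathfrak p\in\operatorname{Spec}R:\ \mathfrak pU=U\}.$$

**Theorem 2.** *Let $R\to U$ be a flat epimorphism. Suppose that $Z$ is the disjoint union of the sets $V(I_\lambda)$ for a nonempty family $(I_\lambda)_{\lambda\in\Lambda}$ of finitely generated ideals. Then there is an exact sequence of $R$-modules*
$$0\longrightarrow N\longrightarrow\bigoplus_{\lambda\in\Lambda}T_\lambda\longrightarrow U\longrightarrow0 \tag{1}$$
*in which $N$ is free and, if $I_\lambda=(s_1,\dots,s_n)$, the module $T_\lambda$ is a direct summand of $R[x_1,\dots,x_n]/(1-\sum s_ix_i)$. Consequently $\operatorname{pd}_RU\le1$.*

No condition is imposed on the dimension of $R/I_\lambda$ or on its number of maximal ideals. For $\mathbb Z\to\mathbb Q$ and the ideals $(p)$, the middle term of (1) is $\bigoplus_p\mathbb Z[1/p]$.

Sections 2 and 3 contain the whole proof of both theorems. Section 4 is a supplement which derives the two other results announced in the abstract of [P].

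**Credit for the ingredients.** The rings $T_\lambda$ are Nagata's ideal transforms [N], and the algebra $R[x_1,\dots,x_n]/(1-\sum s_ix_i)$ is Jouanolou's device [J]. The bound $\operatorname{pd}T_\lambda\le1$ is an instance of Jensen's theorem on countably presented flat modules (see [L, Chapter I]), but we prove it directly. Splitting $U/R$ into local pieces goes back to Matlis [M] for domains. Derived-category versions for $U=S^{-1}R$ appear in [P′, Section 13] and [BP, Section 4].

## 2. Standard facts

Fix a flat epimorphism $R\to U$. The first fact is classical [L, Chapter IV].

**(A)** *If $\mathfrak p\notin Z$, then $R_{\mathfrak p}\to U_{\mathfrak p}$ is bijective.*

Indeed, $U/\mathfrak pU$ is nonzero and flat, hence torsion-free, over the domain $R/\mathfrak p$. So $U_{\mathfrak p}/\mathfrak pU_{\mathfrak p}\ne0$, and $U_{\mathfrak p}$ is faithfully flat over $R_{\mathfrak p}$. The map $R_{\mathfrak p}\to U_{\mathfrak p}$ becomes bijective after tensoring with $U_{\mathfrak p}$, so it is bijective.

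Next, for an ideal $I=(s_1,\dots,s_n)$ of $R$ and an $R$-algebra $S$, put
$$D_I(S)=\Big\{(a_i)\in\prod_{i=1}^n S[1/s_i]\ :\ a_i=a_j\text{ in }S[1/(s_is_j)]\text{ for all }i,j\Big\}.$$
This is the ring of functions on $\operatorname{Spec}S\setminus V(IS)$. It is functorial in $S$, and there is a natural $R$-algebra map $S\to D_I(S)$.

**(B)** *We have $D_I(S)_{\mathfrak p}=D_I(S_{\mathfrak p})$ for every prime $\mathfrak p$ of $R$. If $IS=S$, then $S\to D_I(S)$ is bijective.*

The first assertion holds because localization is exact. The second is the sheaf axiom for the cover of $\operatorname{Spec}S$ by the open sets $\operatorname{Spec}S[1/s_i]$ [H, Proposition II.2.2].

## 3. The proof

### Theorem 2 implies Theorem 1

Let $\mathfrak m\in Z$, and write $1=\sum s_iv_i$ with $s_i\in\mathfrak m$ and $v_i\in U$. By hypothesis, $V(s_1,\dots,s_n)$ is a finite set of maximal ideals, one of which is $\mathfrak m$. For each other member $\mathfrak n$, add an element of $\mathfrak m\setminus\mathfrak n$ to the list of the $s_i$. This gives a finitely generated ideal $I(\mathfrak m)$ with $V(I(\mathfrak m))=\{\mathfrak m\}$. Apply Theorem 2 to these ideals, or to the single ideal $R$ if $Z$ is empty. ∎

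### Proof of Theorem 2

We have $I_\lambda U=U$, since a maximal ideal of $U$ containing $I_\lambda U$ would contract to a prime in $V(I_\lambda)\setminus Z$. Define $T_\lambda=D_{I_\lambda}(R)$. By (B), there are $R$-algebra maps
$$R\longrightarrow T_\lambda\longrightarrow D_{I_\lambda}(U)=U.$$
In Steps 1 and 2 we fix $\lambda$ and write $T=T_\lambda$ and $I=I_\lambda=(s_1,\dots,s_n)$.

**Step 1.** *These maps identify $T_{\mathfrak p}$ with $R_{\mathfrak p}$ if $\mathfrak p\notin V(I)$, and with $U_{\mathfrak p}$ if $\mathfrak p\in V(I)$.*

If $\mathfrak p\notin V(I)$, then $IR_{\mathfrak p}=R_{\mathfrak p}$, and (B) applies.

Let $\mathfrak p\in V(I)$ and $s\in I$. The primes of $R_{\mathfrak p}[1/s]$ correspond to the primes $\mathfrak q\subseteq\mathfrak p$ with $s\notin\mathfrak q$. Such a $\mathfrak q$ does not contain $I$. It contains no $I_\mu$ with $\mu\ne\lambda$ either, because $\mathfrak p$ does not. Thus $\mathfrak q\notin Z$. By (A), the map $R_{\mathfrak p}[1/s]\to U_{\mathfrak p}[1/s]$ is bijective at every prime, hence bijective. Taking $s=s_i$ and $s=s_is_j$ gives
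$$T_{\mathfrak p}=D_I(R_{\mathfrak p})=D_I(U_{\mathfrak p})=U_{\mathfrak p}.$$

**Step 2.** *Let $P=R[x_1,\dots,x_n]$ and $f=1-\sum s_ix_i$. Then $T$ is a direct summand of the $R$-module $A=P/fP$, and $\operatorname{pd}_RT\le1$.*

By Step 1, the equality $IT=T$ holds at every prime, hence globally. Choose $t_i\in T$ with $\sum s_it_i=1$. Since also $IA=A$, we obtain $R$-algebra maps
$$T=D_I(R)\longrightarrow D_I(A)=A\xrightarrow{\ x_i\mapsto t_i\ }T.$$
The maps $R\to R_{\mathfrak p}$ and $R\to U_{\mathfrak p}$ are ring epimorphisms, so their targets have no $R$-algebra endomorphism other than the identity. By Step 1, the composite $T\to T$ is therefore the identity at every prime. Hence it is the identity, and $T$ is a direct summand of $A$.

Multiplication by $f$ preserves the lowest-degree homogeneous part of a nonzero polynomial, so it is injective. Thus
$$0\longrightarrow P\xrightarrow{\ f\ }P\longrightarrow A\longrightarrow0$$
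is a free resolution over $R$, and $\operatorname{pd}_RT\le\operatorname{pd}_RA\le1$.

**Step 3.** *The exact sequence.*

Let $N=\{(r_\lambda)\in R^{(\Lambda)}:\sum r_\lambda=0\}$. Forgetting any one coordinate $\lambda_0$ identifies $N$ with the free module $R^{(\Lambda\setminus\{\lambda_0\})}$. The maps $R\to T_\lambda$ define the first map of (1), and the sum of the maps $T_\lambda\to U$ is the second.

We check exactness at a prime $\mathfrak p$. If $\mathfrak p\in Z$, let $\lambda_0$ be the index with $\mathfrak p\in V(I_{\lambda_0})$. Otherwise choose $\lambda_0$ arbitrarily. In both cases, Step 1 and (A) give
$$(T_{\lambda_0})_{\mathfrak p}=U_{\mathfrak p},\qquad (T_\lambda)_{\mathfrak p}=R_{\mathfrak p}\quad(\lambda\ne\lambda_0).$$
Put $F=R_{\mathfrak p}^{(\Lambda\setminus\{\lambda_0\})}$, and let $\sigma\colon F\to U_{\mathfrak p}$ send every basis vector to $1$. The localization of (1) is
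$$0\longrightarrow F\xrightarrow{\ a\mapsto(-\sigma a,\;a)\ }U_{\mathfrak p}\oplus F\xrightarrow{\ (v,a)\mapsto v+\sigma a\ }U_{\mathfrak p}\longrightarrow0,$$
which is exact. So (1) is exact, and
$$\operatorname{pd}_RU\le\max\Big(\operatorname{pd}_R\bigoplus_\lambda T_\lambda,\ 1+\operatorname{pd}_RN\Big)\le1.\qquad\blacksquare$$

## 4. Supplement: two further results of [P]

Assume the hypothesis of Theorem 1. For $\mathfrak m\in Z$, let $I(\mathfrak m)$ be as above and put $T(\mathfrak m)=D_{I(\mathfrak m)}(R)$. In this section only, we use the derived category. Consider the complexes
$$K=(R\to U),\qquad K(\mathfrak m)=(R\to T(\mathfrak m))$$
in degrees $-1$ and $0$. By Step 1, $K(\mathfrak m)$ consists of flat modules, agrees with $K$ at $\mathfrak m$, and is acyclic at every other prime. Together with (A), this shows:

- the natural map $\bigoplus_{\mathfrak m\in Z}K(\mathfrak m)\to K$ is a quasi-isomorphism;
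- $R[1/t]\otimes_RK(\mathfrak m)$ is acyclic for every $t\in\mathfrak m$.

An $R$-module $C$ is an *$\mathfrak m$-contramodule* if $\operatorname{Hom}_R(R[1/t],C)=0=\operatorname{Ext}^1_R(R[1/t],C)$ for all $t\in\mathfrak m$.

**Corollary 3** (see [P, Theorem 26]). *An $R$-module $C$ satisfies $\operatorname{Hom}_R(U,C)=0=\operatorname{Ext}^1_R(U,C)$ if and only if $C\cong\prod_{\mathfrak m\in Z}C(\mathfrak m)$, where each $C(\mathfrak m)$ is an $\mathfrak m$-contramodule.*

*Proof.* Both $U$ and $R[1/t]$ have projective dimension at most one. So the vanishing conditions say that the corresponding $\operatorname{RHom}$ is zero.

If $\operatorname{RHom}(U,C)=0$, then
$$C\cong\operatorname{RHom}(K[-1],C)\cong\prod_{\mathfrak m}\operatorname{RHom}(K(\mathfrak m)[-1],C).$$
Each factor therefore has cohomology only in degree zero. It is an $\mathfrak m$-contramodule by adjunction, since $R[1/t]\otimes_RK(\mathfrak m)$ is acyclic for $t\in\mathfrak m$.

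For the converse, it suffices to treat a single $\mathfrak m$-contramodule $C$. By adjunction, $\operatorname{RHom}(M,C)=0$ for every $R[1/t]$-module $M$ with $t\in\mathfrak m$. Write $I(\mathfrak m)=(s_1,\dots,s_n)$. Since $I(\mathfrak m)U=U$, the Čech complex
$$0\to U\to\bigoplus_iU[1/s_i]\to\dots\to U[1/(s_1\cdots s_n)]\to0$$
is exact. Hence $\operatorname{RHom}(U,C)=0$. ∎

An $R$-module $F$ is *$U$-strongly flat* if $\operatorname{Ext}^1_R(F,C)=0$ whenever $\operatorname{Ext}^1_R(U,C)=0$.

**Corollary 4** (see [P, Theorem 29 and Corollary 30]). *Let $F$ be a flat $R$-module. Suppose that $F\otimes_RU$ is projective over $U$, and that $F/IF$ is projective over $R/I$ whenever $IU=U$. Then $F$ is $U$-strongly flat. In particular, if $U$ and all these rings $R/I$ are perfect, then every flat $R$-module is $U$-strongly flat.*

*Proof.* Suppose $\operatorname{Ext}^1_R(U,C)=0$. There is an exact sequence
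$$\operatorname{Ext}^1_R(F\otimes U,C)\to\operatorname{Ext}^1_R(F,C)\to\prod_{\mathfrak m}\operatorname{Ext}^2_R(F\otimes K(\mathfrak m),C).$$
The first term vanishes because $F\otimes U$ is a summand of a direct sum of copies of $U$.

Fix $\mathfrak m$ and put $I=I(\mathfrak m)$. The ring $R/I$ is local, and projective modules over local rings are free [K]. Lifting a basis of $F/IF$ gives a map $L\to F$, with $L$ free, which is bijective modulo $I$. The complex of flat modules $(L\to F)$ becomes acyclic on tensoring with any $R/I$-module. By extensions and directed unions, the same holds for any module in which each element is killed by a power of $I$.

The two cohomology modules of $K(\mathfrak m)$ are of this kind, so $F\otimes K(\mathfrak m)\simeq L\otimes K(\mathfrak m)$. Thus $\operatorname{Ext}^2_R(F\otimes K(\mathfrak m),C)$ is a product of copies of $\operatorname{Ext}^2_R(K(\mathfrak m),C)=\operatorname{Ext}^2_R(T(\mathfrak m),C)$, which is zero by Step 2. Hence $\operatorname{Ext}^1_R(F,C)=0$.

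The last assertion follows because flat modules over perfect rings are projective. ∎

## References

[BL] S. Bazzoni and G. Le Gros, *Covering classes and 1-tilting cotorsion pairs over commutative rings*, arXiv:2006.01176.

[BP] S. Bazzoni and L. Positselski, *$S$-almost perfect commutative rings*, J. Algebra 532 (2019); arXiv:1801.04820.

[H] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[J] J.-P. Jouanolou, *Une suite exacte de Mayer–Vietoris en K-théorie algébrique*, in Algebraic K-theory I, Lecture Notes in Math. 341, Springer, 1973.

[K] I. Kaplansky, *Projective modules*, Ann. of Math. 68 (1958).

[L] D. Lazard, *Autour de la platitude*, Bull. Soc. Math. France 97 (1969).

[M] E. Matlis, *Cotorsion modules*, Mem. Amer. Math. Soc. 49 (1964).

[N] M. Nagata, *A treatise on the 14-th problem of Hilbert*, Mem. Coll. Sci. Univ. Kyoto Ser. A 30 (1956).

[P] L. Positselski, *Flat commutative ring epimorphisms of almost Krull dimension zero*, arXiv:2009.03389.

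[P′] L. Positselski, *Contraadjusted modules, contramodules, and reduced cotorsion modules*, Moscow Math. J. 17 (2017).

[RG] M. Raynaud and L. Gruson, *Critères de platitude et de projectivité*, Invent. Math. 13 (1971).
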